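\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\mut}{\rightleftarrows}
\newcommand{\scc}[1]{[\![#1]\!]}
\newcommand{\qto}{\rightsquigarrow}
\newcommand{\pto}{\rightrightarrows}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sy}[1]{\mathsf{#1}}

\begin{document}

\title{Computable one-step strategies for confluent rewriting systems\\
--- A negative solution of RTA Open Problem 10 ---}
\author{Claude}
\date{Autonomous unpublished manuscript}
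\maketitle

\begin{abstract}
Kennaway asked in 1991 whether every finite confluent term rewriting system
(TRS) has a computable, normalizing, one-step reduction strategy.
We show that the answer is no.
There is a finite, linear, confluent TRS for which no computable strategy is
normalizing, even if it may use a finite memory.
The oracles that compute a normalizing one-step strategy for this TRS are
exactly those of PA degree, and these suffice for every finite TRS.

We also show that the failure is caused by overlaps: every finite, confluent,
non-$E$-overlapping TRS has a computable normalizing one-step strategy.
No linearity is assumed.
The positive result comes from growing a finite reduction graph edge by edge while
controlling its pseudo-normal forms, a technique that Sakai, Ogawa, and
Oyamaguchi developed for proving confluence.
\end{abstract}

\section{Introduction}\label{sec:intro}

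If a term has a normal form, breadth-first search finds it.
A \emph{one-step strategy} has a harder task.
It sees only the current term, and it must select one redex in finite time,
whether or not a normal form exists.
It is \emph{normalizing} if its iteration reaches a normal form whenever there
is one.
Three lines of work supply normalizing strategies for term rewriting systems
(TRSs).

\begin{itemize}
\item One may contract many redexes at once.
  Parallel-outermost reduction is normalizing for orthogonal
  TRSs~\cite{ODonnell}, but it is not a one-step strategy.

\item One may contract a \emph{needed} redex.
  This is normalizing for orthogonal TRSs, and computable for strongly
  sequential ones~\cite{HL}.
  Better decidable approximations~\cite{DM} and extensions to some overlapping
  left-linear TRSs~\cite{Toyama} are known.

\item One may look ahead for a bounded time.
  Kennaway~\cite{Kennaway} obtained computable normalizing one-step strategies
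  for all orthogonal systems, and for systems with trivial overlaps such as
  parallel-or.
  Antoy and Middeldorp~\cite{AM} gave a simpler strategy, which detects cycles
  and is normalizing for a class properly containing the almost orthogonal TRSs.
  For combinatory logic, Statman~\cite{Statman} found computable one-step
  strategies that are cofinal, or that join two convertible terms.
\end{itemize}

Outside these classes, even a fair treatment of all redexes may fail.

\begin{example}\label{ex:fair}
In the confluent TRS $\{d(x,x)\to e,\ a\to b,\ b\to a\}$ we have
$d(a,b)\to d(b,b)\to e$.
Parallel-outermost reduction alternates between $d(a,b)$ and $d(b,a)$ forever.
\end{example}

Kennaway asked whether confluence alone is enough.
His question is Problem~10 of the RTA list~\cite{RTA}, and to our knowledge it
has been open since it was posed in 1991.
\begin{quote}
``\emph{Has any full, finitely-generated and Church-Rosser term-rewriting system
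(or system with bound variables) a recursive, one-step, normalizing reduction
strategy?}''
\end{quote}
Here \emph{finitely generated} means that there are finitely many symbols and
rules, and \emph{full} means that all terms over the signature are admitted.
The list records that counterexamples exist if any of the three conditions is
dropped.

We prove two results.
The first answers the question: ``\emph{some finite, linear, confluent TRS has
no computable normalizing one-step strategy}'' (Theorem~\ref{thm:negative}).
This remains true if the strategy may keep a finite memory, or may take a
bounded number of steps at a time.
We also determine exactly which oracles repair the failure
(Theorem~\ref{thm:PA}).

The second result locates the cause: ``\emph{every finite, confluent,
non-$E$-overlapping TRS has a computable normalizing one-step strategy}''
(Theorem~\ref{thm:positive}).
Trivial root overlaps between left-linear rules are allowed as well.
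Hence the theorem contains the known result for first-order almost orthogonal
TRSs, and extends it to non-left-linear rules.

The method for the second result is adapted from Sakai, Ogawa, and Oyamaguchi~\cite{SOO}, who
continue~\cite{SO} and do not treat strategies.
We take from them the expansion of a finite graph at \emph{pseudo-normal forms},
and the two properties of root steps that they call \emph{compatibility} and
\emph{edge commutativity}.

\paragraph*{Remarks.}
Some restriction on memory is necessary for a negative answer.
Suppose that a strategy may store the initial term and the number $k$ of steps
taken so far.
It can move arbitrarily until the initial term has a normalizing reduction of
length at most $k$.
By confluence the current term then has a normal form, and the strategy can
follow a shortest reduction to it.

Several other ingredients are borrowed.
Searching ahead among terms of bounded size is the idea
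of~\cite{Kennaway,AM}.
The relation $\qto$ of Section~\ref{subsec:compat} is the conditional
linearization of Klop and de Vrijer~\cite{KdV}.
Lemma~\ref{lem:recur} applies to it the usual parallel-moves argument for
root-active terms; compare~\cite{BK,Middeldorp}.
From computability theory we use the $s$-$m$-$n$ theorem, the recursion theorem,
and the notion of PA degree~\cite{JS,Soare}.

\paragraph*{Organization.}
The ideas are explained in Section~\ref{sec:overview}, which ends with a guide
to the proofs.

\section{Overview and intuition}\label{sec:overview}

\subsection{Edge expansion against a strategy}

A vertex of a reduction graph is a pseudo-normal form if all its reducts reduce
back to it.
The basic observation of~\cite[Section~4]{SOO} is that a confluent graph stays
confluent when an edge is added at \emph{any} pseudo-normal form.

Our counterexample resembles such an expansion, carried out by an adversary.
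The adversary grows a strongly connected graph, in which every vertex has a way
back to one hub, and watches the strategy walk on it.
When the strategy chooses one of two lanes, the graph is continued from the
other lane.
A strategy with finite memory is eventually caught in a loop.
The adversary then attaches a normal form at a vertex that the loop misses.

This graph must be realized by a finite TRS.
Fullness is the obstacle, because meaningless terms have to be confluent too.
We therefore make the reading of the input reversible.
A choice becomes final only after the input has been found to be a numeral.
For a meaningless term, the reversible steps lead to at most one exit.

\subsection{Edge expansion of a strategy}

For the positive result, the graph that we grow is the strategy itself.
At each stage, finitely many terms have a chosen outgoing edge, and their other
edges are deleted.
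This does harm only if it creates a new pseudo-normal form, from which the
normal form is cut off.

We cannot test for this directly.
Instead we direct the new edge towards a very tall term.
It then suffices that a sufficiently tall term can leave its strongly connected
component \emph{while it stays tall}, since no edge of a tall term has been
deleted.

For a rule such as $d(x,x)\to e$, this is not obvious.
The two arguments must be made equal, and their common reducts may all be small.
We handle this case by replacing subterms with small pseudo-normal forms.
Compatibility and edge commutativity ensure that the replacement respects
reduction.

\subsection{Organization of the paper}

Sections~\ref{sec:ars}--\ref{sec:safe} concern abstract reduction systems.
They contain the notation, the graph of the adversary, and a criterion for the
existence of a computable strategy, in this order.
Section~\ref{sec:negative} turns the graph into a TRS and solves Problem~10.
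Section~\ref{sec:positive} verifies the criterion for non-$E$-overlapping TRSs.
The solution of Problem~10 does not depend on Sections~\ref{sec:safe}
and~\ref{sec:positive}.

\section{Abstract reduction systems and strategies}\label{sec:ars}

\subsection{Notation and terminology}

An \emph{abstract reduction system} (ARS) is a directed graph
$G=\langle V,\to\rangle$.
If $u\to^*v$, then $v$ is a \emph{reduct} of $u$.
A \emph{normal form} has no outgoing edge, and $u$ is \emph{normalizable} if
some reduct of it is a normal form.
An element is \emph{confluent} if any two of its reducts have a common reduct,
and $G$ is confluent if all its elements are.
We write $\approx$ for convertibility $\leftrightarrow^*$.
We write $u\mut v$ if $u\to^*v\to^*u$, and $\scc{u}$ for the class of $u$ under
$\mut$.

An element $u$ is a \emph{pseudo-normal form} if all its reducts lie in
$\scc{u}$.
The following facts are immediate.
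Reducts of pseudo-normal forms are pseudo-normal forms.
An element with finitely many reducts reduces to a pseudo-normal form.
In a confluent ARS, an element reduces to every pseudo-normal form with which it
is convertible.

\begin{definition}\label{def:strategy}
A \emph{one-step strategy} maps each non-normal $u$ to some $u'$ with $u\to u'$.
A \emph{strategy with memory} maps each pair $(u,\mu)$, with $u$ non-normal and
$\mu\in\N$, to a pair $(u',\mu')$ with $u\to u'$.
The \emph{run} from $u$ is obtained by iterating the strategy on $u$
(resp., on $(u,0)$) until a normal form appears.
A strategy is \emph{normalizing} if its run from every normalizable element is
finite.
It has \emph{finite memory} if, in each run, every element is paired with only
finitely many values $\mu$.
\end{definition}

One-step strategies, and strategies with finitely many states, have finite
memory.
Once a run repeats a pair, it is periodic and meets no new element.

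\subsection{Classes with a single exit}

The next lemma is a variant of the confluence of normalized spanning graphs
in~\cite[Section~6]{SOO}.

\begin{lemma}\label{lem:exit}
Let ${\to}={\to_1}\cup{\to_2}$, where $\to_1$ is symmetric.
Call an equivalence class of $\to_1^*$ \emph{branching} if at least two
$\to_2$-edges start in it.
If all elements of branching classes are confluent, then $\to$ is confluent.
\end{lemma}

\begin{proof}
We join two reductions from $u$, by induction on the number of $\to_2$-steps in
the first.
We may assume that the class of $u$ is not branching.
If one reduction has no $\to_2$-step, then its end reduces back to $u$, and
hence to the other end.
Otherwise both have the same first $\to_2$-step $v\to_2v'$, and the induction
hypothesis applies to $v'$.
\end{proof}

\section{A confluent ARS for the adversary}\label{sec:adversary}

Let $\varphi_0,\varphi_1,\ldots$ be a standard enumeration of the partial
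computable functions.
We write $\varphi_e(k)[m]=j$ if the computation of $\varphi_e(k)$ halts within
$m$ steps with output $j$.
If it does not halt within $m$ steps, $\varphi_e(k)[m]$ is undefined.
A \emph{bit} is $0$ or $1$.

\begin{definition}\label{def:A}
The vertices of the ARS $A$ are a normal form $\top$ and all quadruples
$(e,k,b,m)$ with $e,k,m\in\N$ and $b\in\{0,1,*\}$ such that $\varphi_e(j)[m]$ is
a bit for every $j<k$.
The \emph{hub} of $e$ is $h_e=(e,0,*,0)$.
Each quadruple $v$ has the edges $v\to\delta_0(v)$ and $v\to\delta_1(v)$, where,
for bits $i$ and $b$,
\begin{align*}
\delta_i(e,k,*,m)&=(e,k,i,m),\\
\delta_0(e,k,b,m)&=h_e,\\
\delta_1(e,k,b,m)&=
\begin{cases}
(e,k,b,m+1)&\text{if $\varphi_e(k)[m]$ is undefined,}\\
(e,k+1,*,m)&\text{if $\varphi_e(k)[m]=b$,}\\
\top&\text{if $\varphi_e(k)[m]=2$,}\\
h_e&\text{otherwise.}
\end{cases}
\end{align*}
For a bit $b$, the \emph{lane} $L(e,k,b)$ is the set of vertices of the form
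$(e,k,b,m)$.
\end{definition}

The set of vertices is decidable, and $\delta_0,\delta_1$ are computable maps
from quadruples in this set to vertices.

\begin{lemma}\label{lem:A}
The ARS $A$ has the following properties.
\begin{enumerate}
\item If $\varphi_e(j)$ is a bit for all $j<k$ and $\varphi_e(k)=2$, then
  $h_e\to^*\top$.
\item $A$ is confluent.
\item If $\varphi_e(k)=1-b$, then every edge leaving $L(e,k,b)$ ends at $h_e$.
\item If $\varphi_e(j)$ is a bit for all $j<k$, then the paths from $h_e$ that
  avoid $L(e,k,0)\cup L(e,k,1)$ stay in a finite set not containing $\top$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j=0,\ldots,k-1$, enter the lane $L(e,j,\varphi_e(j))$ and apply
$\delta_1$ until the lane is left.
Then do the same in $L(e,k,0)$.

(2) Every quadruple with first component $e$ reduces to $h_e$, and its reducts
other than $\top$ have the same first component.
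If no such quadruple has an edge to $\top$, then $h_e$ is a common reduct of all
their reducts.
If one has, the hypothesis of (1) holds for some $k$, and $\top$ is a common
reduct.

(3) This is read off from the definition.

(4) Let $M\geq0$ bound the halting times of $\varphi_e(j)$ for $j<k$.
Along such a path, the second component is at most $k$ and the fourth is at most
$M$.
No lane $L(e,j,b)$ with $j<k$ has an edge to $\top$.
\end{proof}

\section{Edge expansion of finite strategies}\label{sec:safe}

In this section $G=\langle V,\to\rangle$ is a confluent ARS that is
\emph{effective} in the following sense.
The set $V$ is decidable, and each element has a finite, computable list of
one-step reducts.
There is a computable \emph{height} $\hgt\colon V\to\N$, and each element has
only finitely many reducts of any given height.

\subsection{Safe strategies and pseudo-normal forms}

\begin{definition}
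A \emph{finite strategy} is a function $F$ with finite domain such that
$u\to F(u)$ for all $u\in\dom F$.
The ARS $G_F$ is obtained from $G$ by deleting, for each $u\in\dom F$, all edges
from $u$ except $u\to F(u)$.
We call $F$ \emph{safe} if every normalizable element of $G$ reaches a normal
form in $G_F$.
\end{definition}

The systems $G$ and $G_F$ have the same normal forms, and the empty strategy is
safe.
The word ``normalizable'' always refers to $G$.

\begin{lemma}\label{lem:trap}
If $F$ is not safe, then $G_F$ has a pseudo-normal form that is normalizable but
reaches no normal form in $G_F$.
\end{lemma}

\begin{proof}
Let $X\neq\emptyset$ be the set of normalizable elements that reach no normal
form in $G_F$.
By confluence of $G$, it is closed under the steps of $G_F$.
For $x\in X$, let $D(x)$ be the set of elements of $\dom F$ reachable from $x$
in $G_F$.
This set is not empty, since otherwise a normalizing reduction from $x$ would
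lie in $G_F$.

Choose $d\in X\cap\dom F$ with $D(d)$ minimal under inclusion.
Let $x$ be a reduct of $d$ in $G_F$, and take $d'\in D(x)$.
Then $d'\in X\cap\dom F$ and $D(d')\subseteq D(d)$, so $d\in D(d)=D(d')$.
Thus $x$ reduces to $d$ in $G_F$.
\end{proof}

\subsection{Escape bounds}

\begin{definition}\label{def:stuck}
A reduction $u_0\to\cdots\to u_k$ is \emph{$n$-tall} if $\hgt(u_i)>n$ for all
$i<k$.
An element $u$ is \emph{$n$-stuck} if every $n$-tall reduction from $u$ ends in
$\scc{u}$.
A function $g\colon\N\to\N$ is an \emph{escape bound} if $\hgt(u)\leq g(n)$
holds whenever $u$ is normalizable and $n$-stuck, and $\scc{u}$ has an element
of height at most $n$.
\end{definition}

The end of an $n$-tall reduction from an $n$-stuck element is again $n$-stuck.

\begin{lemma}\label{lem:extend}
Let $g$ be a computable escape bound, and let $F$ be safe.
\begin{enumerate}
\item From $F$ and a non-normal $t$, one can compute a safe $F'\supseteq F$ with
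  $t\in\dom F'$.
\item From $F$ and a normalizable $t$, one can compute a safe $F'\supseteq F$
  whose iteration leads from $t$ to a normal form.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume $t\notin\dom F$, and let $n$ be the largest height in
$\dom F\cup\{t\}$.
Search $G_F$ breadth-first from $t$ for an element $u$ that is normal or has
height greater than $\max(n,g(n))$.
The search ends, because $t$ has finitely many reducts of bounded height.

If there is no such $u$, add any edge from $t$ to $F$.
No path to a normal form in $G_F$ passes through $t$, so the result is safe.

Otherwise $u\neq t$.
Take a shortest path from $t$ to $u$ in $G_F$, and add its first edge to obtain
$F'$.
The whole path lies in $G_{F'}$.
Suppose that $F'$ is not safe, and let $d$ be given by Lemma~\ref{lem:trap} for
$F'$.
Since $d$ reaches a normal form in $G_F$ but not in $G_{F'}$, it reaches $t$ in
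$G_{F'}$, and hence it reaches $u$.
So $u$ is not normal, which gives $\hgt(u)>g(n)$.
As a reduct of $d$, the element $u$ is normalizable, is a pseudo-normal form of
$G_{F'}$, and satisfies $u\mut t$.
Every $n$-tall reduction lies in $G_{F'}$, so $u$ is $n$-stuck.
This contradicts the choice of $g$.

(2) Since $F$ is safe, search finds a shortest path from $t$ to a normal form in
$G_F$.
Add all its edges to $F$; the result $F'$ is a function.
Any path to a normal form in $G_F$ can be followed in $G_{F'}$ until it first
meets the added path, and can then be continued along that path.
Hence $F'$ is safe.
\end{proof}

\begin{theorem}\label{thm:criterion}
An effective confluent ARS with a computable escape bound has a computable
normalizing one-step strategy.
\end{theorem}

\begin{proof}
Enumerate $V$ and start from the empty strategy.
At stage $k$, consider the first $k$ elements of $V$.
Apply Lemma~\ref{lem:extend}(1) to the non-normal ones, and
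Lemma~\ref{lem:extend}(2) to those that have a normalizing reduction of length
at most $k$.
The union of all stages is defined on every non-normal element, and it is
normalizing.
Its value at $t$ is computed by running the stages until $t$ enters the domain.
\end{proof}

\begin{corollary}\label{cor:acyclic}
An effective, confluent, and acyclic ARS has a computable normalizing one-step
strategy.
\end{corollary}

\begin{proof}
Here $\scc{u}=\{u\}$, so $g(n)=n$ is an escape bound.
\end{proof}

\section{A confluent TRS without a computable strategy}\label{sec:negative}

\subsection{Notation and terminology}

We follow~\cite{Terese}.
A TRS has a finite signature and finitely many rules $\ell\to r$, where $\ell$
is not a variable and contains all variables of $r$.
It acts on \emph{all} terms, open or ground.
We write $t|_p$ for the subterm at position $p$, and $t[u]_p$ for the result of
replacing it by $u$.
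The root position is $\varepsilon$, and $\hgt(t)$ is the greatest length of a
position of $t$.
A step at $\varepsilon$ is a \emph{root step}, and a step at another position is
an \emph{inner step}.
Reduction creates no variables, so every TRS is an effective ARS.

A symbol is \emph{defined} if it is the root of a left-hand side.
A TRS is \emph{linear} if no side of a rule repeats a variable.
It is \emph{weakly shallow} if, in both sides of every rule, every proper
subterm with a defined root is ground.

\subsection{Realizing $A$ by a full TRS}

Identify the quadruples of $A$ with $\N$ by a computable bijection.
For a bit $i$, let $M_i$ be a deterministic register machine~\cite{Minsky} with
the following behavior.
Started with $n$ in its first register and $0$ in the others, it halts.
Its first register then holds $0$ if $\delta_i(n)=\top$, and $\delta_i(n)+1$
otherwise.
We take the states of $M_0$ and $M_1$ to be disjoint.

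\begin{definition}\label{def:R}
The TRS $R_A$ has constants $\sy0$ and $\sy{ok}$, unary symbols $\sy s$ and
$\sy c$, and binary symbols $\sy p_0$ and $\sy p_1$.
Each state of $M_i$ is a further symbol, with one argument for each register.
Let $\sy{start}_i$ and $\sy{halt}_i$ be the initial and the halting state.
For $i=0,1$ there are the \emph{reversible rules}
\begin{align*}
\sy c(x)&\to\sy p_i(x,\sy0),&
\sy p_i(\sy s(x),y)&\to\sy p_i(x,\sy s(y)),\\
\sy p_i(x,\sy0)&\to\sy c(x),&
\sy p_i(x,\sy s(y))&\to\sy p_i(\sy s(x),y),
\end{align*}
and the rules
\begin{gather*}
\sy p_i(\sy0,y)\to\sy{start}_i(y,\sy0,\ldots,\sy0),\\
\sy{halt}_i(\sy0,\vec y)\to\sy{ok},\qquad
\sy{halt}_i(\sy s(x),\vec y)\to\sy c(x).
\end{gather*}
A state $\sy q$ that increments a register has the rule
$\sy q(\vec x,y,\vec z)\to\sy q'(\vec x,\sy s(y),\vec z)$.
A state $\sy q$ that tests and decrements a register has the two rules
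\[
\sy q(\vec x,\sy s(y),\vec z)\to\sy q'(\vec x,y,\vec z),\qquad
\sy q(\vec x,\sy0,\vec z)\to\sy q''(\vec x,\sy0,\vec z).
\]
Here $\sy q'$ and $\sy q''$ are the respective next states.
\end{definition}

The TRS $R_A$ is linear, and defined symbols occur in its rules only at the
root.
Let $\bar n=\sy s^n(\sy0)$, $c_n=\sy c(\bar n)$, and $c_\top=\sy{ok}$.
Let $Z_{n,i}$ consist of the terms $\sy p_i(\bar a,\bar b)$ with $a+b=n$,
together with the configurations in the computation of $M_i$ on $n$.
Inspection of the rules gives the following.

\begin{proposition}\label{prop:sim}
The one-step reducts of $c_n$ are $\sy p_i(\bar n,\sy0)\in Z_{n,i}$ for $i=0,1$.
The set $Z_{n,i}$ is finite, and all its elements reduce to $c_{\delta_i(n)}$ in
at least one step.
Every step from $Z_{n,i}$ is a root step into
$Z_{n,i}\cup\{c_n,c_{\delta_i(n)}\}$.
\end{proposition}

We say that a reduction \emph{visits} the vertex $v$ of $A$ when it passes
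through $c_v$.
By the proposition, the vertices visited by a reduction from $c_n$ form a path
of $A$, up to immediate repetitions.
If it visits finitely many vertices, it contains finitely many terms.
The only normal form that it can reach is $\sy{ok}$.
Conversely, $n\to^*v$ in $A$ implies $c_n\to^*c_v$.

\begin{lemma}\label{lem:root}
The root steps of $R_A$ form a confluent relation on the set of all terms.
\end{lemma}

\begin{proof}
Every reduct of $c_n$ reduces to some $c_v$ with $n\to^*v$ in $A$, and all the
steps involved are root steps.
Hence $c_n$ is confluent by Lemma~\ref{lem:A}(2).

We apply Lemma~\ref{lem:exit}, with the root steps by reversible rules as
$\to_1$ and the other root steps as $\to_2$.
It suffices to show that every branching class contains some $c_n$.
A term whose root is not $\sy c$, $\sy p_0$, or $\sy p_1$ is alone in its class
and has at most one root step.
In any other class, a $\to_2$-edge starts at a term
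$\sy p_i(\sy0,\sy s^n(w))$, where the root of $w$ is not $\sy s$.
If $w=\sy0$, this class contains $c_n$.
If $w\neq\sy0$, the class is
$\{\sy p_i(\bar a,\sy s^{n-a}(w))\mid 0\leq a\leq n\}$, and only one
$\to_2$-edge starts in it.
\end{proof}

\begin{lemma}\label{lem:confluent}
$R_A$ is confluent.
\end{lemma}

\begin{proof}
The \emph{rank} of a term is the greatest number of defined symbols on one of
its branches.
No step increases it.
We show by induction on $k$ that terms of rank at most $k$ are confluent.
Terms of rank $0$ are normal.

For $k>0$, let $U$ consist of $\sy{ok}$ and the terms of rank at most $k$ with a
defined root.
It is closed under reduction.
Root steps are confluent on $U$ by Lemma~\ref{lem:root}.
Inner steps are confluent on $U$ by the induction hypothesis, applied to the
arguments.

Consider a root step $\ell\sigma\to r\sigma$ and an inner step
$\ell\sigma\to u$.
The term $\ell$ is linear and has no defined symbol below the root.
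So $u=\ell\sigma'$, where $\sigma'$ arises from $\sigma$ by one step in the
image of one variable.
Then $u\to r\sigma'$ is a root step.
Since $r$ is linear and is not a variable, $r\sigma$ reduces to $r\sigma'$ in at
most one inner step.
Thus root steps and inner steps commute.
The union of two commuting confluent relations is confluent (the Hindley--Rosen
lemma~\cite{Terese}), so all terms in $U$ are confluent.
Every other non-normal term of rank at most $k$ is $\sy s^a(u)$ with $u\in U$,
and its steps take place in $u$.
\end{proof}

\subsection{Solution of Problem 10}

\begin{theorem}\label{thm:negative}
The finite, linear, and confluent TRS $R_A$ has no computable normalizing
strategy with finite memory.
In particular, it has no computable normalizing one-step strategy.
\end{theorem}

\begin{proof}
Let $S$ be a computable strategy with finite memory.
By the recursion theorem, there is an index $e$ such that $\varphi_e(k)$ is
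computed as follows.
Simulate the run $\rho$ of $S$ from $c_{h_e}$ until one of two events occurs.
\begin{itemize}
\item If $\rho$ visits a lane $L(e,k,b)$, output $1-b$.
\item If $\rho$ repeats a pair of a term and a memory value, output $2$.
\end{itemize}
If neither occurs, $\varphi_e(k)$ is undefined.
Nothing new appears in $\rho$ after a repetition.
Hence $\varphi_e(k)$ is a bit if and only if $\rho$ visits
$L(e,k,0)\cup L(e,k,1)$.

\begin{description}
\item[Case 1: $\varphi_e(k)$ is a bit for every $k$.]
For each $k$, the run visits the lane $L(e,k,1-\varphi_e(k))$.
These lanes are disjoint, so $\rho$ contains infinitely many terms and leaves
each of these lanes.
By Lemma~\ref{lem:A}(3), it visits $h_e$ infinitely often.
Since the memory is finite, some pair is repeated.
Then $\rho$ contains only finitely many terms, so this case is impossible.

\item[Case 2: there is a least $k$ such that $\varphi_e(k)$ is not a bit.]
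The run avoids $L(e,k,0)\cup L(e,k,1)$.
By Lemma~\ref{lem:A}(4) and Proposition~\ref{prop:sim}, it is infinite and
contains finitely many terms.
Since the memory is finite, some pair is repeated, and so $\varphi_e(k)=2$.
By Lemma~\ref{lem:A}(1), we have $c_{h_e}\to^*\sy{ok}$.
Thus $S$ has an infinite run from a normalizable term. \qedhere
\end{description}
\end{proof}

The proof uses only ground terms, so the result also holds if open terms are
excluded.

\begin{corollary}
Let $K\in\N$.
No computable function that takes each non-normal term of $R_A$ to a reduct, by
at least one and at most $K$ steps, is normalizing under iteration.
\end{corollary}

\begin{proof}
Such a function is simulated by a computable strategy that stores the steps
still to be performed.
Each term starts only finitely many reductions of length less than $K$, so this
memory is finite.
\end{proof}

We now measure the non-computability.
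Let $\psi(x)=\varphi_x(x)$ if this is a bit, and let $\psi(x)$ be undefined
otherwise.
An oracle has \emph{PA degree} if it computes a total bit-valued extension of
$\psi$.
By the $s$-$m$-$n$ theorem, it then computes a total bit-valued extension of
every bit-valued partial computable function.

\begin{theorem}\label{thm:PA}
For an oracle $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has PA degree.
\item Every finite TRS has an $X$-computable normalizing one-step strategy.
\item $R_A$ has an $X$-computable normalizing one-step strategy.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and fix a finite TRS.
For a normalizable $t$ and a step $t\to t'$, breadth-first search decides
whether this step begins a shortest reduction to a normal form.
Extend this partial test to an $X$-computable total one.
At each non-normal term, take the first step that passes the test, or the first
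step if none passes.
On normalizable terms the distance to a normal form decreases, which proves (2).
Clearly (2) implies (3).

Let $S$ be as in (3).
From $x$, compute an index $e$ with $\varphi_e(0)=\psi(x)$ and $\varphi_e(1)=2$.
Let $n=h_e$, and define the bit $f(x)$ by $S(c_n)=\sy p_{f(x)}(\bar n,\sy0)$.
Suppose that $\psi(x)$ is defined.
Then $c_n$ is normalizable by Lemma~\ref{lem:A}(1), so its run reaches $\sy{ok}$
and therefore never returns to $c_n$.
By Proposition~\ref{prop:sim}, the run visits $L(e,0,f(x))$.
It leaves this lane without visiting $h_e$, so $f(x)=\psi(x)$ by
Lemma~\ref{lem:A}(3).
Thus the $X$-computable function $f$ extends $\psi$.
\end{proof}

So in the worst case, a confluent TRS needs the same oracles as an arbitrary
one.

\section{Confluent and non-$E$-overlapping TRSs}\label{sec:positive}

We write $s\sim t$ if $s$ and $t$ are convertible by inner steps.
This means that they are the same variable, or that they have the same root
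symbol and convertible arguments.

\begin{definition}\label{def:E}
Rules $\ell_1\to r_1$ and $\ell_2\to r_2$ \emph{$E$-overlap} at a non-variable
position $p$ of $\ell_2$ if $\ell_1\sigma\sim(\ell_2|_p)\theta$ for some
$\sigma$ and $\theta$.
The case of one rule with itself at $p=\varepsilon$ is excluded.
A TRS is \emph{non-$E$-overlapping} if it has no $E$-overlap.
It is \emph{almost non-$E$-overlapping} if every $E$-overlap is at
$\varepsilon$, between two left-linear rules that give the same result on every
common instance of their left-hand sides.
\end{definition}

Until Theorem~\ref{thm:positive}, we fix a confluent and almost
non-$E$-overlapping TRS.
We will show that $n(n+2)$ is an escape bound.

\subsection{Compatibility and edge commutativity}\label{subsec:compat}

A term $t$ is \emph{stable} if there is no redex $u$ with $t\sim u$.
All reducts $t'$ of a stable $t$ satisfy $t'\sim t$.
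Hence, by confluence, convertible stable terms are related by $\sim$.
By Definition~\ref{def:E}, every instance of a non-variable proper subterm of a
left-hand side is stable.

A \emph{quasi-redex} for $\ell\to r$ is a term $u$ obtained from $\ell$ by
replacing each variable occurrence with a term, where occurrences of the same
variable receive convertible terms.
Let $\sigma_u$ map each variable to the term at its leftmost occurrence.
Then $u\sim\ell\sigma_u$.
Let $\qto$ be the closure under contexts of $u\qto r\sigma_u$.
We have ${\to}\subseteq{\qto}\subseteq{\approx}$, and the following hold.
\begin{itemize}
\item[(Q1)] A stable term $t$ is not a quasi-redex.
  So $t\qto^*t'$ implies $t\sim t'$.
\item[(Q2)] An inner $\qto$-step from a quasi-redex for $\ell\to r$ takes place
  at or below a variable position of $\ell$, because the subterms at the other
  non-root positions of $\ell$ are stable.
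  Its result is a quasi-redex for the same rule.
\item[(Q3)] All root $\qto$-steps from a term have the same result.
  Indeed, two distinct applicable rules $E$-overlap, so they are left-linear and
  the term is a common instance of their left-hand sides.
\end{itemize}

The next lemma gives the forms of compatibility and edge commutativity that we
need.

\begin{lemma}\label{lem:compat}
Let $\ell\to r$ be a rule.
\begin{enumerate}
\item If $\ell\sigma\sim\ell\theta$ and $r$ is not a variable, then
  $r\sigma\sim r\theta$.
\item If $t\sim\ell\sigma$, then $t$ reduces by inner steps to an instance of
  $\ell$.
  In particular, normal forms are stable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Corresponding arguments of $\ell\sigma$ and $\ell\theta$ are convertible.
At a non-root, non-variable position of $\ell$, the two subterms are stable.
If they are convertible, then so are their arguments.
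Descending through $\ell$, we obtain $x\sigma\approx x\theta$ for all its
variables $x$.

(2) By confluence on the arguments, $t$ and $\ell\sigma$ reduce by inner steps
to a common term.
This term is a quasi-redex for $\ell\to r$ by (Q2).
For each variable, join the terms at its occurrences, again by confluence.
\end{proof}

A term $t$ is \emph{root-cyclic} if there is a root step between two (possibly
equal) elements of $\scc{t}$.

\begin{lemma}\label{lem:recur}
Let $u\to u'$ be a root step with $u'\to^*u$.
For every reduct $v$ of $u$ there is $v'$ with $v\qto^*v'\sim u$.
Consequently, a root-cyclic term has no stable reduct.
\end{lemma}

\begin{proof}
Write $\pto$ for simultaneous $\qto$-steps at zero or more disjoint positions.
We first show, by induction on $t$, that $t\qto t_1$ and $t\pto v$ imply
$v\qto^*v_1$ and $t_1\pto v_1$ for some $v_1$.
\begin{itemize}
\item[(a)] If both act below the root, apply the induction hypothesis to the
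  argument containing the single step.
\item[(b)] If both act at the root, then $v=t_1$ by (Q3).
\item[(c)] If only $t\qto t_1=r\sigma_t$ acts at the root, then $v\sim t$.
  By (Q2) there is a root step $v\qto r\sigma_v$, and
  $r\sigma_t\pto r\sigma_v$.
\item[(d)] If only $t\pto v=r\sigma_t$ acts at the root, then (Q2) gives
  $t_1\pto r\sigma_{t_1}$ and $r\sigma_t\qto^*r\sigma_{t_1}$.
\end{itemize}

Call $t_0$ \emph{persistent} if some sequence $t_0\qto t_1\qto\cdots$ has
infinitely many root steps from terms $t_i\sim u$.
The term $u$ is persistent.
Let $t_0$ be persistent, and let $t_0\to v_0$.
The property above yields $v_0\qto^*v_1\qto^*\cdots$ with $t_i\pto v_i$.
Each root step from a term $t_i\sim u$ falls under (b) or (c).
If (b) ever occurs, then $v_0\qto^*t_{i+1}$.
Otherwise each such step yields a root step from $v_i\sim u$.
In both cases $v_0$ is persistent.

Thus all reducts of $u$ are persistent, which gives the first claim.
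The second follows by (Q1), since $u$ is a redex.
\end{proof}

\subsection{Small pseudo-normal forms}

Fix $n\in\N$.
We abbreviate $n$-tall and $n$-stuck to \emph{tall} and \emph{stuck}.
Let $B$ be the set of terms all of whose reducts have height at most $n$.
It is closed under reduction and under taking subterms.
Each of its elements has finitely many reducts.

\begin{definition}
A \emph{value} is a pseudo-normal form in $B$.
A term is \emph{valued} if it has a reduct in $B$; equivalently, if it is
convertible with a value.
A term $t$ is \emph{settled} if $t\sim w$ for some value $w$.
The \emph{weight} $\wt(t)\leq n$ of a valued term $t$ is the greatest height of
a value convertible with $t$.
\end{definition}

We choose one value in each convertibility class of valued terms, and denote the
one in the class of $t$ by $\val(t)$.
Recall that a term reduces to every value convertible with it.

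\begin{lemma}\label{lem:settled}
The following hold.
\begin{enumerate}
\item If $t=f(t_1,\ldots,t_k)$ is settled, then each $t_i$ is valued,
  $\wt(t_i)<\wt(t)$, and $\val(t)\to^*f(\val(t_1),\ldots,\val(t_k))$.
\item A stable valued term is settled.
\item If $t$ is settled and $t\qto t'$, then $t'$ is settled.
\item A root-cyclic valued term is settled.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t\sim w=f(w_1,\ldots,w_k)$, where $w$ is a value.
Then $t_i\approx w_i\in B$, so $t_i$ is valued.
For any values $v_i\approx t_i$, the term $f(v_1,\ldots,v_k)$ is a reduct of
$w$, and hence is a value convertible with $t$.
Both remaining claims follow.

(2) A stable valued term $t$ reduces to $\val(t)$, so $t\sim\val(t)$.

(3) This is clear for an inner step.
Let $t'=r\sigma_t$ be obtained at the root by a rule $\ell\to r$, and let
$t\sim w$ for a value $w$.
By Lemma~\ref{lem:compat}(2), $w$ reduces by inner steps to some $\ell\theta$.
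Hence $\ell\theta$ and $r\theta$ are values, and $r\theta\to^*\ell\theta$.
If $r$ were a variable, then $r\theta$ would reduce to a term containing it
properly, and would have reducts of unbounded height.
So $r$ is not a variable.
Since $\ell\sigma_t\sim\ell\theta$, Lemma~\ref{lem:compat}(1) gives
$t'\sim r\theta$.

(4) Let $u\to u'$ be a root step in $\scc{t}$.
By Lemma~\ref{lem:recur}, $\val(t)\qto^*v'\sim u$ for some $v'$.
By (3), $v'$ is settled, hence so is $u$, and hence so is its reduct $t$.
\end{proof}

\subsection{Stuck terms have bounded height}

We pass from a stuck term to a smaller one in two ways.
The first applies when the term is not root-cyclic.

\begin{lemma}\label{lem:descent}
Let $s$ be stuck, not root-cyclic, and either valued or normalizable.
Let $z\mut s$ with $\hgt(z)<\hgt(s)$.
Then $s$ and $z$ have a common position $p\neq\varepsilon$ such that $u=s|_p$
satisfies:
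\begin{enumerate}
\item $u$ is stuck, $u\mut z|_p$, and $\hgt(s)=|p|+\hgt(u)$;
\item $u$ is valued or $\hgt(u)\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of minimal positions at which steps between elements of
$\scc{s}$ take place.
By assumption, $\varepsilon\notin P$.
No such step is strictly above a position of $P$, and each is at or below one.
Hence all elements of $\scc{s}$ share one context $C$ with holes at $P$, and
their subterms at any one hole are related by $\mut$.
These subterms are root-cyclic, by the definition of $P$.

Since $\hgt(z)<\hgt(s)$, a longest branch of $s$ passes through some $p\in P$.
Let $u=s|_p$.
A tall reduction $u\to^*u'$ lifts to a tall reduction $s\to^*s[u']_p$.
Then $s[u']_p\in\scc{s}$, and so $u'\mut u$.
This proves (1).

Suppose that (2) fails.
No reduct of $u$ lies in $B$.
By Lemma~\ref{lem:recur}, no reduct of $u$ is stable, and in particular none is
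normal.
So a reduction from $s$ to a normal form or to an element of $B$ contains a step
at a non-hole position $q$ of $C$.
Let $s'$ be the source of the first such step, with redex $s'|_q=\ell\sigma$.
The term $u'=s'|_p$ is a reduct of $u$.

Put $s_1=s'[u]_p$.
We reach $s_1$ from $s$ by steps in the other holes.
This reduction leaves $u$ untouched, so it is tall.
We extend it to a tall reduction that ends with a step at $q$.
\begin{itemize}
\item If $p$ and $q$ are disjoint, then $s_1$ has a redex at $q$.
\item Otherwise $q$ is strictly above $p$.
  Since $u'$ is not stable, it does not lie at a non-variable position of
  $\ell$.
  So it lies within one copy of $x\sigma$, for some variable $x$.
  If $x$ occurs once in $\ell$, then $s_1$ again has a redex at $q$.
\item It remains to treat the case where $x$ occurs more than once.
  Write $x\sigma=D[u']$.
  Since $u'\notin B$, it has a reduct $u''$ with $\hgt(u'')>n$.
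  In $s_1$, first reduce all the other copies of $D[u']$ to $D[u'']$, leaving
  $u$ untouched.
  Then reduce $D[u]$ to $D[u'']$, leaving the other copies of $u''$ untouched.
  All terms on the way have height greater than $n$, and the last has a redex at
  $q$.
\end{itemize}
In each case we finish by contracting the redex at $q$.
Since $s$ is stuck, this step is between elements of $\scc{s}$.
But $q$ is not at or below a position of $P$, which is a contradiction.
\end{proof}

The second way removes root cycles.
Such a cycle may copy, erase, and rearrange subterms, so we cannot follow a
fixed position.
Instead we choose a minimal set of subterms whose replacement by values makes
the whole component small.

\begin{lemma}\label{lem:unsettled}
Let $t$ be stuck and valued, with $\hgt(t)>n$, and let $t_0\mut t$.
Then there is a stuck, valued, and unsettled term $s$ such that
$\hgt(s)\geq\hgt(t)-n$ and $s\mut z$ for some subterm $z$ of $t_0$.
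\end{lemma}

\begin{proof}
Let $\succeq$ be the least preorder on valued terms such that $s\succeq s'$
whenever $s\to s'$, or $s$ is settled and $s'$ is an argument of $s$.
The first kind of pair preserves the weight, and the second decreases it by
Lemma~\ref{lem:settled}(1).
Writing $\dn s=\{s'\mid s\succeq s'\}$, we therefore have
\begin{equation}\label{eq:anti}
\dn s=\dn s'\quad\text{implies}\quad s\mut s'.
\end{equation}
A \emph{downset} is a union of sets of the form $\dn s$.
For a downset $D$, let $\pi_D(u)$ be obtained from $u$ by replacing each
outermost subterm occurrence $s\in D$ with $\val(s)$.

\medskip\noindent
\textbf{Step 1. The replacement respects reduction.}
Write $\pi=\pi_D$.
For a context $C$ with $k\geq0$ holes and $s_1,\ldots,s_k\in D$, we have
\begin{equation}\label{eq:fill}
C[\val(s_1),\ldots,\val(s_k)]\to^*\pi(C[s_1,\ldots,s_k]).
\end{equation}
Indeed, if $C[s_1,\ldots,s_k]\in D$, the right-hand side is a value convertible
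with the left-hand side.
Otherwise $C$ is not a bare hole, and we use induction on its arguments.

Next, for a stable term $u=f(u_1,\ldots,u_k)$, we have
\begin{equation}\label{eq:stable}
\pi(u)\to^*f(\pi(u_1),\ldots,\pi(u_k)).
\end{equation}
If $u\notin D$, this is an equality.
If $u\in D$, then $u$ is settled by Lemma~\ref{lem:settled}(2).
So all $u_i$ lie in $D$, and Lemma~\ref{lem:settled}(1) applies.

We now show by induction on $u$ that
\begin{equation}\label{eq:proj}
u\to u'\quad\text{implies}\quad\pi(u)\to^*\pi(u').
\end{equation}
If $u\in D$, then $u'\in D$ and $\pi(u)=\pi(u')$.
Assume $u\notin D$.
For an inner step, apply the induction hypothesis to the rewritten argument, and
then apply \eqref{eq:fill}.
For a root step $\ell\sigma\to r\sigma$, put $x\sigma'=\pi(x\sigma)$.
Applying \eqref{eq:stable} to the instances of the non-variable proper subterms
of $\ell$, from the top down, gives $\pi(\ell\sigma)\to^*\ell\sigma'$.
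Finally $\ell\sigma'\to r\sigma'\to^*\pi(r\sigma)$ by \eqref{eq:fill}.

\medskip\noindent
\textbf{Step 2. Covers.}
Call a downset $D$ a \emph{cover} if $\pi_D(u)\in B$ for all $u\in\scc{t}$.
Since $B$ is closed under reduction, \eqref{eq:fill} and \eqref{eq:proj} give
the following test.
\begin{itemize}
\item[(A)] If $C[s_1,\ldots,s_k]\in\scc{t}$ and
  $C[\val(s_1),\ldots,\val(s_k)]\in B$, then every downset containing
  $s_1,\ldots,s_k$ is a cover.
\end{itemize}
There is a converse with a single hole.
\begin{itemize}
\item[(B)] For every cover $D$, there are $s\in D$ and a one-hole context $C$
  such that $C[s]\in\scc{t}$ is stuck, $C[\val(s)]\in B$, and
  $\hgt(s)\geq\hgt(t)-n$.
\end{itemize}
To see this, note that $\hgt(\pi_D(t))\leq n<\hgt(t)$.
So a longest branch of $t$ enters an outermost subterm $s\in D$ at depth at most
$n$.
Reduce every other outermost subterm $s'\in D$ of $t$ to $\val(s')$.
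The result is a term $C[s]$ with $C[\val(s)]=\pi_D(t)$.
The longest branch is untouched, so the reduction is tall, and (B) follows.

\medskip\noindent
\textbf{Step 3. A minimal cover.}
Every cover $D$ includes a cover $\dn z$, where $z$ is a subterm of $t_0$.
Indeed, let $z_1,\ldots,z_j$ be the outermost subterms of $t_0$ in $D$.
By (A), $\bigcup_i\dn z_i$ is a cover.
Apply (B) to this cover.
The resulting $s$ lies in some $\dn z_i$, which is then a cover by (A).

The downset $\dn t_0$ is a cover by (A), and $t_0$ has finitely many subterms.
Hence, for some subterm $z$ of $t_0$, the set $\dn z$ is minimal among all
covers.

\medskip\noindent
\textbf{Step 4. The term $s$.}
Let $s$ and $C$ be given by (B) for $\dn z$.
Let $s\to^*s'$ be a tall reduction, possibly empty.
Since $C[s]$ is stuck, we have $C[s']\in\scc{t}$.
Also $\val(s')=\val(s)$, so $\dn s'\subseteq\dn z$ is a cover by (A).
Minimality and \eqref{eq:anti} give $s'\mut z$.
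Thus $s\mut z$, and $s$ is stuck.

Since $\hgt(s)>0$, we can write $s=f(s_1,\ldots,s_k)$.
Suppose that $s$ is settled.
By Lemma~\ref{lem:settled}(1), the term $C[f(\val(s_1),\ldots,\val(s_k))]$ is a
reduct of $C[\val(s)]$, so it lies in $B$.
By (A), $\bigcup_i\dn s_i\subseteq\dn z$ is a cover.
It does not contain $s$, because all its elements have smaller weight.
This contradicts minimality.
\end{proof}

\begin{lemma}\label{lem:bound}
Let $t$ be stuck, and either valued or normalizable.
If $t_0\mut t$ and $\hgt(t_0)\leq m$, then $\hgt(t)\leq\beta(m)$, where
$\beta(m)=n+m(n+1)$.
\end{lemma}

\begin{proof}
We use induction on $m$, and may assume $\hgt(t)>n$.
If $t$ is normalizable, put $s=t$ and $z=t_0$.
Then $s$ is not root-cyclic, by Lemmas~\ref{lem:compat}(2) and~\ref{lem:recur}.
Otherwise take $s$ and $z$ from Lemma~\ref{lem:unsettled}.
Then $s$ is not root-cyclic, by Lemma~\ref{lem:settled}(4).
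In both cases $\hgt(t)\leq n+\hgt(s)$ and $\hgt(z)\leq m$.

If $\hgt(s)\leq m$, we are done.
Otherwise Lemma~\ref{lem:descent} gives $p$ and $u$, with $1\leq|p|\leq m$ and
$\hgt(z|_p)\leq m-|p|$.
We have $\hgt(u)\leq\beta(m-|p|)$, by the induction hypothesis if $u$ is valued,
and by $\hgt(u)\leq n$ if it is not.
Therefore
\[
\hgt(t)\leq n+|p|+\beta(m-|p|)=\beta(m)-n(|p|-1)\leq\beta(m).\qedhere
\]
\end{proof}

\subsection{Computable strategies without linearity}

\begin{theorem}\label{thm:positive}
Every finite, confluent, and almost non-$E$-overlapping TRS has a computable
normalizing one-step strategy.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bound} with $m=n$, the function $g(n)=n(n+2)$ is an escape
bound.
Apply Theorem~\ref{thm:criterion}.
\end{proof}

The bound does not depend on the TRS, so a program for the strategy can be
computed from the rules.
Convertibility and stability occur only in the correctness proof, and are never
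tested.

A TRS is \emph{almost orthogonal} if it is left-linear and all its critical
pairs are trivial and arise at the root.
Such a TRS is confluent~\cite{Terese}.
Let $\ell^\circ$ denote $\ell$ with its variable occurrences made distinct.
A TRS is \emph{strongly non-overlapping} if the terms $\ell^\circ$, for its
left-hand sides $\ell$, have no overlaps.

\begin{corollary}\label{cor:classes}
A finite TRS has a computable normalizing one-step strategy if it is
\begin{enumerate}
\item almost orthogonal, or
\item confluent and strongly non-overlapping, or
\item weakly shallow and non-$E$-overlapping.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) and (2), the terms $\ell^\circ$ have no overlaps below the root.
So the instances of a non-variable subterm of $\ell^\circ$ are closed under
inner steps.
If $\ell_1\sigma\sim(\ell_2|_p)\theta$, then by confluence these terms reduce by
inner steps to a common term.
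It is an instance of both $\ell_1^\circ$ and $\ell_2^\circ|_p$.
Thus every $E$-overlap comes from an overlap of the linearized left-hand sides,
and the TRS is almost non-$E$-overlapping.
In (3), the TRS is confluent by the main theorem of~\cite{SOO}.
\end{proof}

Case (1) is the known result of~\cite{Kennaway,AM}.
Cases (2) and (3) both cover Example~\ref{ex:fair}.
The TRS $R_A$ is linear and weakly shallow, and its rules overlap only at the
root.
Hence the overlap hypothesis of Theorem~\ref{thm:positive} cannot be dropped
even for such systems.

\section{Conclusion}

Problem~10 of the RTA list has a negative answer, already for linear first-order
systems and for strategies with finite memory.
The oracles needed in the worst case are exactly those of PA degree.
For non-$E$-overlapping TRSs the answer is positive, with no linearity
condition.

Two cases are not decided here.
One is that of confluent TRSs that have no critical pairs but do have
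$E$-overlaps.
Our counterexample has critical pairs, while Lemma~\ref{lem:recur} relies on the
restriction on $E$-overlaps.
The other is the extension of Theorem~\ref{thm:positive} to non-left-linear
systems with bound variables.

\end{document}
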